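\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\minlin}[2]{\textnormal{\textsc{Min-$#1$-Lin}$(#2)$}}
\newcommand{\splitcut}[1]{\textnormal{$#1$-\textsc{Split Min Cut}}}
\newcommand{\ourtime}{O^*(2^{O(k^2)})}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\mal}{mal}
\DeclareMathOperator{\twist}{twist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ann}{Ann}
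\DeclareMathOperator{\Aut}{Aut}

\title{FPT-Approximability of Linear Equations over All Finite Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all finite rings $R$ by the parameterized complexity and constant-factor FPT-approximability of \minlin{2}{R}, the problem of deleting $k$ equations from a system of two-variable linear equations so that it becomes satisfiable. Dabrowski, Jonsson, Ordyniak, Osipov and Wahlstr\"om (2026) proved that, under the ETH, the best FPT-approximation factor for $R=\ZZ_m$ is $\omega(m)$, the number of distinct prime factors of $m$. We strengthen their theorem as follows.
\begin{itemize}
\item \textbf{A trichotomy.} For every finite ring, the problem is in FPT, or is W[1]-hard but FPT-approximable within a constant, or is W[1]-hard to approximate within every constant. Two elementary conditions on $R$ separate the cases.
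\item \textbf{Optimal factors.} For every direct sum of $\ell$ rings of the first kind, the best factor under the ETH is $\ell$. This includes all finite commutative principal ideal rings.
\item \textbf{Faster algorithms, with lists.} Our algorithms are deterministic and run in time $2^{O(k^2)}n^{O(1)}$, and the exact algorithm allows arbitrary lists of permitted values. For $\ZZ_{p^d}$, this answers two questions of Dabrowski et al.
\end{itemize}
The algorithms apply to binary constraints with Mal'tsev and majority polymorphisms. They rest on a greedy covering lemma for directed graphs and do not use flow augmentation.
\end{abstract}

\section{Introduction}

Whether a linear system over a finite ring has a solution can be decided in polynomial time. Repairing a system that has none is much harder. In \minlin{r}{R}, the input is a system of equations over a ring $R$, each on at most $r$ variables, together with an integer $k$. The task is to find an assignment that violates at most $k$ equations. Already \minlin{2}{\ZZ_2} contains \textsc{Edge Bipartization} and is NP-hard. It is therefore natural to ask which approximation factors can be reached in fixed-parameter tractable (FPT) time with parameter $k$.

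Dabrowski, Jonsson, Ordyniak, Osipov and Wahlstr\"om have studied this question in a series of papers. For finite commutative rings they obtained the following results.
\begin{enumerate}
\item For $r\ge3$, no constant factor is achievable unless $\mathrm{FPT}=\mathrm{W}[1]$~\cite{D24,D25esa}.
\item \minlin{2}{R} is in FPT when $R$ is a field~\cite{D25talg}.
\item \minlin{2}{R} is FPT-approximable within a constant for a class called \emph{Bergen rings}, and is not for \emph{non-Helly rings} unless $\mathrm{FPT}=\mathrm{W}[1]$. Under the ETH, a factor below $2$ requires $R$ to be \emph{lineal}, meaning that its annihilators form a chain~\cite{D24}.
\item \minlin{2}{\ZZ_m} is FPT-approximable within $\omega(m)$ and, under the ETH, not within $\omega(m)-\eps$~\cite[Theorem~1]{D26}.
\end{enumerate}
The last algorithm calls the flow-augmentation algorithm of Kim et al.~\cite{KKPW}. It takes time $O^*(2^{k^{O(1)}})$, with an exponent of degree at least four. Its authors ask whether this can be improved, and whether \minlin{2}{\ZZ_{p^d}} stays in FPT when the variables have lists. Alpay and Sar{\i}o\u{g}lu~\cite{AS} have since announced a randomized algorithm for a special case over $\ZZ_{2^d}$, where the lists are cosets and the binary equations are $x=\pm y$ and $x=2y$. The classification of all finite commutative rings, for both exact and approximate solvability, was proposed in~\cite{D24}.

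We answer the two questions and carry out both classifications, without assuming commutativity. The dividing lines come from the following definition.

\begin{definition}\label{def:meet}
A \emph{meet} on a ring $R$ is a function $\mu\colon R^2\to R$ such that, for all $a,u,v\in R$,
\[
\mu(au,av)=a\,\mu(u,v),\qquad \mu(u,0)=\mu(0,u)=0,\qquad \mu(u,u)=u.
\]
A meet is a \emph{minimum} if $\mu(u,v)\in\{u,v\}$ for all $u,v$.
\end{definition}

We do not require $\mu$ to be commutative or associative. In $\ZZ_{p^d}$, a minimum is obtained by returning the argument that is divisible by the higher power of $p$.

\begin{theorem}\label{thm:main}
Let $R$ be a finite ring.
\begin{enumerate}
\item If $R$ has a minimum, then \minlin{2}{R} is in FPT, even if every variable has an arbitrary list of permitted values.
\item If $R$ has a meet but no minimum, then \minlin{2}{R} is FPT-approximable within a constant. It is W[1]-hard and, under the ETH, not FPT-approximable within $2-\eps$ for any $\eps>0$.
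\item If $R$ has no meet, then \minlin{2}{R} is W[1]-hard to approximate within every constant.
\item If $R$ is a direct sum of $\ell\ge2$ rings that each have a minimum, then \minlin{2}{R} is FPT-approximable within $\ell$ and, under the ETH, not within $\ell-\eps$ for any $\eps>0$.
\end{enumerate}
All the algorithms are deterministic and run in time $\ourtime$.
\end{theorem}

For $R=\ZZ_m$, parts 1 and 4 give the main theorem of~\cite{D26} with a better running time. They also give the optimal factor for every finite commutative principal ideal ring, and for many non-principal rings (Example~\ref{ex:rings}). For rings that fall under part 2 but not part 4, we do not determine the best constant.

The conditions are easy to test. The meets on $R$ are the solutions of a linear system in $|R|^2$ unknowns, and finding a minimum is an instance of \textsc{2-Sat}. They differ from the annihilator conditions of~\cite{D24}: Proposition~\ref{prop:lineal} gives a lineal ring that has no meet.

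\paragraph{Technical overview.}
A meet gives the equations over $R$ a \emph{majority} polymorphism, and linear equations always have a \emph{Mal'tsev} polymorphism. Our algorithms use only these two operations. This lets us replace the domain of a variable by a subalgebra or a quotient and argue by induction on the domain size. We outline the three parts of the proof.

\subsection{Greedy Covering}

The statements that an unknown cheap assignment makes true form a vertex set with few out-neighbours in a suitable digraph. We show that the part of this set reachable from given sources can be covered by $O(k)$ cheap assignments, after making $2^{O(k^2)}$ guesses. The lemma plays the role that important separators~\cite{Marx}, shadow covering~\cite{MR14} and balanced subgraph covering~\cite{D26} play in earlier work. It needs only an approximate oracle for extending partial assignments.

\subsection{Algorithms}

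The approximation algorithm removes all domains of the largest size while losing a constant factor. The main obstacle is a cycle of bijective constraints whose composition is not the identity. We handle such cycles by a local search that uses greedy covering, and we finish with minimum cuts.

The exact algorithm uses the approximation algorithm as its oracle. It finds $O(k^2)$ constraints whose removal leaves a satisfiable instance in which every value of some optimal assignment occurs in a solution. The values of such an instance split consistently into two sides, and we recurse along a chain of minimum cuts between the sides. The use of this chain follows treewidth reduction~\cite{MOR}, and the progress measure $2k-\lambda$ comes from the analysis of important separators~\cite{CLL}. Induction on list size was used for a related deletion problem by Chitnis, Egri and Marx~\cite{CEM}. The structure of conservative Mal'tsev constraints, without deletions, is studied by Bodirsky and Moorhead~\cite{BM}.

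\subsection{Hardness of FPT Approximation}

We start from two hardness results of Dabrowski et al., for \splitcut{\ell} and for \minlin{3}{\ZZ_p}. We also adapt their bundle gadget~\cite{D26} and their idea of simulating long equations by binary ones~\cite{D24}. Our contribution is to show that the first gadget exists whenever $R$ has no minimum, and the second whenever $R$ has no meet.

\medskip\noindent\textbf{Roadmap.}
Section~\ref{sec:prelim} contains the preliminaries and Section~\ref{sec:cover} the covering lemma. The two algorithms are in Sections~\ref{sec:approx} and~\ref{sec:exact}, and the lower bounds are in Section~\ref{sec:hard}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Rings and equations.}
Rings are finite and associative, with $1\ne0$. Equations have the form $ax+by=c$, with coefficients on the left. An equation is either \emph{soft} (it may be violated at cost one) or \emph{crisp} (it must be satisfied). A factor-$c$ approximation algorithm either returns an assignment of cost at most $ck$ or correctly reports that none has cost at most $k$. The notation $O^*$ suppresses polynomial factors. Hidden constants may depend on the ring, or on the bound $N$ introduced below.

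\begin{example}\label{ex:rings}
Suppose that $\ord\colon R\to\{0,\dots,d\}$ satisfies $\ord(au)=\min(\ord(a)+\ord(u),d)$, and that $\ord(u)=d$ exactly when $u=0$. Let $\mu(u,v)=u$ if $\ord(u)\ge\ord(v)$, and $\mu(u,v)=v$ otherwise. Multiplication by $a$ preserves the outcome of the comparison unless $au=av=0$, so $\mu$ is a minimum. This covers all commutative chain rings, including $\ZZ_{p^d}$, and the rings $\FF_q[x_1,\dots,x_n]/(x_1,\dots,x_n)^d$. Subrings inherit a minimum. Recall that every finite commutative principal ideal ring is a direct sum of chain rings.
\end{example}

\paragraph{Algebras.}
In this paper, an \emph{algebra} is a finite nonempty set with two ternary operations that satisfy
\[
\maj(a,a,b)=\maj(a,b,a)=\maj(b,a,a)=a,\qquad \mal(a,b,b)=\mal(b,b,a)=a.
\]
A subset of a product of algebras is \emph{closed} if both operations, applied coordinatewise, preserve it. A \emph{subalgebra} is a nonempty closed subset, and a \emph{congruence} is a closed equivalence relation. A congruence is \emph{nonzero} if it is not equality. Subalgebras and quotients are again algebras. We call an algebra \emph{selective} if
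\[
\maj(a,b,c)\in\{b,c\}\quad\text{and}\quad\mal(a,b,c)\in\{a,b,c\}\qquad\text{for all }a,b,c.
\]
Every nonempty subset and every quotient of a selective algebra is a selective algebra.

\paragraph{MinCSP.}
An \emph{instance} $I$ consists of variables $x$, each with an algebra $D_x$ as its domain, and a multiset of constraints $\rho(x,y)$, where $x\ne y$ and $\rho\subseteq D_x\times D_y$ is closed. We identify $\rho(x,y)$ with $\rho^{-1}(y,x)$ and view $I$ as a multigraph. The \emph{cost} of an assignment is the number of constraints it violates, $\opt(I)$ is the least cost, and a \emph{solution} is an assignment of cost zero. Whenever we shrink a domain to a subalgebra, we restrict the incident constraints accordingly. A unary constraint is modelled with an extra variable whose domain is a singleton.

\begin{lemma}\label{lem:ring}
If $R$ has a meet, then $R$ can be made into an algebra in which every equation defines a closed relation. If $R$ has a minimum, this algebra can be chosen selective.
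\end{lemma}
\begin{proof}
Put $\maj(x,y,z)=x+\mu(y-x,z-x)$ and $\mal(x,y,z)=x+z-\maj(y,x,z)$. The identities follow from Definition~\ref{def:meet}. Both operations commute with every map $x\mapsto ax+c$, so they preserve the solution set of $ax=-by+c$. If $\mu$ is a minimum, then $\maj(x,y,z)\in\{y,z\}$ and $\mal(x,y,z)\in\{x,z\}$.
\end{proof}

We use four known facts.
\begin{description}
\item[(F1)] If $\rho\subseteq D\times D'$ is closed and projects onto both factors, then $\rho=\{(a,b):f(a)=f'(b)\}$ for some surjective homomorphisms $f\colon D\to Q$ and $f'\colon D'\to Q$. This standard fact holds because $\mal$ applied to $(a,b),(a',b),(a',b')\in\rho$ gives $(a,b')\in\rho$.
\item[(F2)] A closed relation of arity at least two contains every tuple whose binary projections all lie in the corresponding projections of the relation~\cite{BP}.
\item[(F3)] In polynomial time one can find a solution of an instance, if one exists, with prescribed values on any set of variables~\cite{JCC}.
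\item[(F4)] Given constraints $y=g(x)$, where each $g$ is a permutation of a set $\Sigma$, one can decide in time $O^*(|\Sigma|^{2k})$ whether some assignment violates at most $k$ of them~\cite{IWY}. This is \textsc{Unique Label Cover}, first shown to be in FPT in~\cite{CCHPP}.
\end{description}
When $|\Sigma|\ge3$, we can also prescribe values in (F4), and hence construct the assignment. Indeed, join two new variables by $k+1$ copies of the identity and $k+1$ copies of a permutation with exactly one fixed point. This forces their value, and any other value can be forced by $k+1$ copies of a further constraint.

\section{Greedy Covering}\label{sec:cover}

For a vertex set $U$ in a digraph $G$, let $N^+(U)$ be the set of vertices outside $U$ that have an in-neighbour in $U$. Let $\cU$ be a family of sets $U$ with $|N^+(U)|\le b$. An \emph{oracle} for $\cU$ receives a set $P$ and either rejects it or answers with a set $W\supseteq P$ such that $|N^+(W)|\le b$. It must not reject a subset of a member of $\cU$. Its answers need not belong to $\cU$.

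\begin{lemma}\label{lem:cover}
Given $G$, $b$, an oracle for $\cU$ and a set $S\subseteq V(G)$, one can compute, with $O^*(2^{O(b^2)})$ time and oracle calls, a list of $2^{O(b^2)}$ families such that the following hold.
\begin{enumerate}
\item Each family consists of at most $b+1$ oracle answers.
\item For each $U\in\cU$ with $S\subseteq U$, some family covers all vertices reachable from $S$ in $G[U]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain disjoint sets $X$ and $T$, initially $X=\emptyset$ and $T=S$. When $T=\emptyset$, we output the family of recorded answers. Otherwise we perform the following round.
\begin{enumerate}
\item Set $P=T$ and query $P$. Abandon the branch if $P$ is rejected, and otherwise let $W$ be the answer.
\item While some $u\in N^+(P)\setminus X$ lies in $W$ or is such that $P\cup\{u\}$ is accepted, add $u$ to $P$. If $u\notin W$, replace $W$ by the new answer.
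\item Record $W$ and let $Q=N^+(P)\setminus X$. Add $P$ to $X$, and branch over all subsets of $Q$ as the new set $T$.
\end{enumerate}
Branches that need more than $b+1$ rounds are abandoned. In step 3 we have $P\subseteq W$ and $Q\cap W=\emptyset$. Thus $Q\subseteq N^+(W)$ and $|Q|\le b$, which gives the stated bounds.

Fix $U\in\cU$ with $S\subseteq U$, and follow the branch that always chooses $T=Q\cap U$. Step 1 never rejects on this branch. Between rounds we have $S\subseteq X\cup T$ and $N^+(X)\cap U\subseteq T$. Hence, once $T=\emptyset$, the set $X$ contains everything reachable from $S$ in $G[U]$. The recorded answers cover $X$.

It remains to count the rounds. Suppose that a round ends with some $u\in Q\cap U$. Then $P\cup\{u\}$ was rejected, so $P\not\subseteq U$. Since $P$ was grown along arcs from a subset of $U$, it contains a vertex of $N^+(U)$. The sets $P$ of different rounds are disjoint, so this happens at most $b$ times.
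\end{proof}

\section{Approximation Algorithm}\label{sec:approx}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:approx}
For every $N$ there is an integer $c$ such that instances with domains of size at most $N$ can be approximated within $c$ in time $\ourtime$.
\end{theorem}

Together with Lemma~\ref{lem:ring}, it gives the algorithm in Theorem~\ref{thm:main}(2), since a crisp equation can be replaced by $ck+1$ soft copies. We first treat bijective constraints and then show how to shrink the domains.

\subsection{Untwisting}

Let $D$ be an algebra with $N\ge2$ elements. Let $H$ be an instance in which every domain is $D$ and every constraint has the form $y=g(x)$, with a \emph{label} $g\in\Aut(D)$. A \emph{switching} renames the values of each variable $x$ by an automorphism $h_x$, so that the label $g$ becomes $h_ygh_x^{-1}$. An assignment $\alpha$ \emph{twists} a constraint if it satisfies the constraint and gives its two variables different values. Let $\twist(\alpha)$ be the number of twisted constraints.

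\begin{lemma}\label{lem:untwist}
In time $\ourtime$ one can find a switching of $H$ after which every assignment $\alpha$ of cost at most $k$ satisfies $\twist(\alpha)\le2\cdot N!\cdot\cost(\alpha)$.
\end{lemma}
\begin{proof}
Add a value $\bot$ that is fixed by all labels, and call an assignment into $D\cup\{\bot\}$ a \emph{labelling}. A labelling $\gamma$ is \emph{improving} if $\twist(\gamma)>N!\cdot\cost(\gamma)$.

Given an improving $\gamma$, choose $h_a\in\Aut(D)$ uniformly and independently for each $a\in D\cup\{\bot\}$, and switch every variable $x$ by $h_{\gamma(x)}$. If $\gamma(x)=\gamma(y)$, a label between $x$ and $y$ is conjugated, which does not affect whether it is the identity. Every other constraint is violated or twisted. A twisted constraint has a non-identity label, which becomes the identity with probability at least $1/N!$. So the number of non-identity labels drops in expectation by at least $\twist(\gamma)/N!-\cost(\gamma)>0$. We find a choice that reduces this number by trying all of the constantly many choices.

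It therefore suffices to give a search that finds an improving labelling whenever some $\alpha$ of cost at most $k$ has $\twist(\alpha)>2\cdot N!\cdot\cost(\alpha)$. We alternate between searching and switching until the search fails.

For each component $K$ of the graph of constraints satisfied by $\alpha$, let $\alpha_K$ agree with $\alpha$ on $K$ and equal $\bot$ elsewhere. Then
\[
\cost(\alpha_K)\le k,\qquad \sum_K\cost(\alpha_K)\le2\cost(\alpha),\qquad \sum_K\twist(\alpha_K)=\twist(\alpha).
\]
Hence some $\beta=\alpha_K$ is improving.

Build a graph $G$ with a vertex $(x,a)$ for every variable $x$ and every $a\in D$. For each constraint $e$ of the form $y=g(x)$ and each $a\in D$, add a vertex $(e,a)$ adjacent to $(x,a)$ and $(y,g(a))$, and \emph{mark} it if $g(a)\ne a$. We regard each edge as two opposite arcs. For a labelling $\gamma$, let $U(\gamma)$ consist of the vertices $(x,\gamma(x))$ with $\gamma(x)\ne\bot$, together with the vertices $(e,a)$ whose two neighbours are both of this form. Then $|N^+(U(\gamma))|\le2\cost(\gamma)$, and $U(\gamma)$ has exactly $\twist(\gamma)$ marked vertices. The set $U(\beta)$ is connected.

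The condition $P\subseteq U(\gamma)$ just prescribes values of $\gamma$. By (F4), we can find a cheapest such $\gamma$ provided that its cost is at most $k$. This is an oracle for $\{U(\gamma):\cost(\gamma)\le k\}$ with $b=2k$. Apply Lemma~\ref{lem:cover} to every singleton $S$. One of the resulting families covers $U(\beta)$.

If a family contains an improving labelling, we are done. Otherwise its union has at most $(2k+1)\cdot N!\cdot k$ marked vertices, and we query every subset of them. For the right family, one query is the set of marked vertices of $U(\beta)$. Its answer $\gamma$ has $\twist(\gamma)\ge\twist(\beta)$ and $\cost(\gamma)\le\cost(\beta)$, so it is improving.
\end{proof}

\subsection{Shrinking the Domains}

A transformation of $(I,k)$ into $(I',Ck)$ is \emph{safe} if
\begin{itemize}
\item $C$ and the factor by which the instance grows are bounded in terms of $N$,
\item $\opt(I)\le k$ implies $\opt(I')\le Ck$, and
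\item every assignment to $I'$ can be turned in polynomial time into an assignment to $I$ of no greater cost.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For $N=1$ there is only one assignment. Let $N\ge2$, and call a variable \emph{big} if its domain has $N$ elements and \emph{small} otherwise. By induction, it suffices to remove all big variables with a bounded number of safe transformations.

\medskip\noindent\textbf{Step 1: splitting.}
Consider a big variable $x$ whose domain has two nonzero congruences $\theta_1,\theta_2$ whose intersection is equality. Then $D_x$ embeds into $D_x/\theta_1\times D_x/\theta_2$. Replace every such $x$ by two small variables with these quotients as domains. Each constraint becomes a closed relation of arity at most four, which we replace by its at most six binary projections.

Costs grow by a factor of at most six. Conversely, give $x$ the value encoded by its two new variables if there is one, and any value otherwise. By (F2), an old constraint holds whenever all its projections hold. So the step is safe.

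In each remaining big domain, the intersection of two nonzero congruences is nonzero. The domain therefore has a least nonzero congruence, which we denote by $\kappa$.

\medskip\noindent\textbf{Step 2: untwisting.}
Call a constraint a \emph{link} if it is the graph of an isomorphism between two big domains. In each component of the graph of links, identify all domains with one algebra and apply Lemma~\ref{lem:untwist}, renaming values in the other constraints accordingly. Then replace every link whose label $g$ is not the identity by its closed subrelation $\{(a,a):g(a)=a\}$.

This only strengthens constraints. The constraints that an assignment newly violates are those it twisted, so the step is safe with $C=1+2\cdot N!$. All links are now equalities.

\medskip\noindent\textbf{Step 3: normal form.}
We arrange that every constraint on a big variable $x$ is a link or has one of the following forms, where $x'$ is small:
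\begin{itemize}
\item a \emph{port} $x=x'$, where $D_{x'}$ is a proper subalgebra of $D_x$;
\item a \emph{tap} $x'=x/\kappa$, where $D_{x'}=D_x/\kappa$.
\end{itemize}
First move every empty constraint to two new variables with singleton domains. Now let $\rho(x,y)$ be an old constraint that is not a link, with $x$ big.

If the projection of $\rho$ to $x$ is a proper subalgebra $J$, replace the constraint by a port $x=x'$ and $\rho(x',y)$, where $x'$ is new and has domain $J$. Otherwise, apply (F1) to $\rho$ and its two projections. If $f\colon D_x\to Q$ were injective, then $N=|Q|\le|D_y|\le N$ would make $\rho$ a link. So the kernel of $f$ contains $\kappa$. We replace the constraint by a tap to a new variable $x'$ and the image of $\rho$ in $D_x/\kappa\times D_y$. If $y$ is big, we then treat the new constraint between $y$ and $x'$ in the same way.

Each old constraint is replaced by at most three constraints that together define it, so the step is safe.

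\medskip\noindent\textbf{Step 4: removing taps.}
For each big variable $x$, add a small variable $\bar x$ with domain $D_x/\kappa$. For each link $x=y$, add $\bar x=\bar y$. For each port $x=x'$, add $\bar x=x'/\kappa$. Replace each tap $x'=x/\kappa$ by $x'=\bar x$. Setting $\bar x=x/\kappa$ shows that costs at most double.

Conversely, fix an assignment to the new instance. Call an old constraint \emph{intact} if all constraints arising from it are satisfied. On a component of the graph of intact links, the variables $x$ share a value $a$, and the variables $\bar x$ share a $\kappa$-class $K$. If the component has an intact port, then $a\in K$ and we keep the value $a$. Otherwise we give all its variables one arbitrary element of $K$. This satisfies every intact constraint, so the step is safe.

\medskip\noindent\textbf{Step 5: removing ports.}
Big variables now occur only in links and ports. The \emph{type} of a port $x=x'$ is the pair $(D_x,D_{x'})$. We may assume that all big domains have the same underlying set, so the number of types is bounded in terms of $N$. We show how to remove one type $(D,J)$ without creating a new type.

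Form a network whose vertices are the big variables with domain $D$ and two terminals $s,t$. Each link is an edge. A port at $x$ is an edge $sx$ if it has type $(D,J)$, and an edge $xt$ otherwise. Compute a minimum $st$-cut with source side $X\cup\{s\}$, and a maximum family of edge-disjoint $st$-paths. Each cut edge $e$ lies on its own path $P_e$. This path starts with a port of type $(D,J)$ and ends with a port of some type $(D,J_e)$ with $J_e\ne J$.

Shrink the domain of every variable in $X$ to $J$. A cut edge $e$ that is not incident with $t$ is now an equality $w=y$, where $w$ has domain $J$ and $y$ is big. Replace it by $w=w_e$ and $w_e=y$, where $w_e$ is new and has domain $J_e$. No port of type $(D,J)$ remains, and each new port has a type that was already present.

We have only shrunk domains and subdivided equalities, so an assignment to the new instance restricts to an old one of no greater cost. For the other direction, let $\alpha$ be an old assignment. Take any map $D\to J$ that fixes $J$ pointwise, and apply it to the values on $X$. Satisfied constraints outside the cut remain satisfied. If $\alpha$ satisfies all of $P_e$, then its common value along $P_e$ lies in $J\cap J_e$. This value is unchanged, and we also give it to $w_e$ if that variable exists, which satisfies the constraints arising from $e$. At most $\cost(\alpha)$ paths contain a violated constraint. So the new cost is at most $3\cost(\alpha)$, and the transformation is safe.

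When no ports remain, the big variables occur only in equalities with each other. We assign them constant values and delete them.

\medskip
Step 2 takes time $\ourtime$, and all other steps take polynomial time.
\end{proof}

\section{Exact Algorithm}\label{sec:exact}

We now remove the loss in the approximation when the domains are selective.

\begin{theorem}\label{thm:exact}
Fix $N$. Given an instance with selective domains of size at most $N$, one can find an assignment of cost at most $k$, or decide that none exists, in time $\ourtime$.
\end{theorem}

Every subset of a selective algebra is closed, so Lemma~\ref{lem:ring} and Theorem~\ref{thm:exact} prove Theorem~\ref{thm:main}(1). They also give the algorithm in Theorem~\ref{thm:main}(4), by the argument of~\cite[Proposition~4]{D25esa}. We solve the projection of the system to each summand with budget $k$, and reject if one of these calls fails. Otherwise, the combined assignment violates at most $\ell k$ equations, all of them soft.

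An instance is \emph{spanned} by a nonempty set $\cS$ of solutions if $D_x=\{\gamma(x):\gamma\in\cS\}$ for every variable $x$. After proving a retraction lemma, we reduce the problem to spanned instances with some prescribed values, and then solve those. All domains in this section are selective.

\subsection{Retraction}

\begin{lemma}\label{lem:retract}
Let $\gamma_1,\dots,\gamma_s$ be solutions of an instance, where $s\ge1$, and let $L(x)=\{\gamma_1(x),\dots,\gamma_s(x)\}$. For every assignment $\alpha$ there is an assignment $\beta$ with the following properties.
\begin{enumerate}
\item[(a)] For all $x$ we have $\beta(x)\in L(x)$, and $\beta(x)=\alpha(x)$ whenever $\alpha(x)\in L(x)$.
\item[(b)] Every constraint satisfied by $\alpha$ is satisfied by $\beta$.
\item[(c)] If $\alpha$ satisfies $\rho(x,y)$ and $(\alpha(x),l)\in\rho$ for some $l\in L(y)$, then $(\alpha(x),\beta(y))\in\rho$.
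\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta_1=\gamma_1$, let $\beta_i=\maj(\alpha,\beta_{i-1},\gamma_i)$ pointwise for $i\ge2$, and let $\beta=\beta_s$. Property (b) holds because the constraints are closed. Selectivity gives $\beta_i(x)\in L(x)$. Moreover, $\beta_i(x)=\alpha(x)$ if $\gamma_i(x)=\alpha(x)$ or $\beta_{i-1}(x)=\alpha(x)$. This proves (a).

For (c), let $a=\alpha(x)$ and $B=\{b:(a,b)\in\rho\}$. Some $\gamma_i(y)$ lies in $B$. It thus suffices to show, for $i\ge2$, that $\beta_i(y)\in B$ whenever $\beta_{i-1}(y)\in B$ or $\gamma_i(y)\in B$. In that case $\rho$ contains pairs $(a,\alpha(y))$, $(a',\beta_{i-1}(y))$ and $(a'',\gamma_i(y))$ with $a\in\{a',a''\}$. Applying $\maj$ gives $(a,\beta_i(y))\in\rho$.
\end{proof}

\subsection{Reduction to Spanned Instances}

For a set $Y$ of constraints of $I$, let $V(Y)$ be the set of their variables. Let $L_Y(x)$ be the set of values that $x$ takes in solutions of $I-Y$. By (F3), these sets can be computed in polynomial time, together with a solution that witnesses each value.

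\begin{lemma}\label{lem:span}
In time $\ourtime$ one can compute a list of $2^{O(k^2)}$ sets $Y$, each consisting of $O(k^2)$ constraints, with the following property. If $\opt(I)\le k$, then there are a listed set $Y$ and an assignment $\alpha$ of cost at most $k$ such that $\alpha(x)\in L_Y(x)$ for all $x$.
\end{lemma}
\begin{proof}
Call $Y$ \emph{$j$-good} if $I-Y$ has a solution and there is an assignment $\alpha$ of cost at most $k$ in $I$ such that
\[
\alpha(x)\in L_Y(x)\quad\text{or}\quad|L_Y(x)|\ge j\qquad\text{for every }x.
\]
An $N$-good set has the required property. If $\opt(I)\le k$, then Theorem~\ref{thm:approx} returns an assignment of cost at most $ck$, and the constraints it violates form a $1$-good set. We show how to compute from $Y$ a list of $2^{O(|Y|+k^2)}$ sets of size $|Y|+O(k^2)$, one of which is $(j+1)$-good if $Y$ is $j$-good. Doing this $N-1$ times proves the lemma.

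\medskip\noindent\textbf{Construction.}
Write $L=L_Y$. Define a digraph $G$ whose vertices are the pairs $(x,C)$ such that $\emptyset\ne C\subseteq D_x\setminus L(x)$ and
\begin{equation}\label{eq:absorb}
\maj(a,a',l)\in C\qquad\text{for all }a,a'\in C\text{ and }l\in L(x).
\end{equation}
Let $(x,C)$ be a vertex, and let $\rho(x,y)$ be a constraint outside $Y$, read in either direction. If the image $\rho(C)$ is nonempty and disjoint from $L(y)$, add an arc from $(x,C)$ to $(y,\rho(C))$. The latter pair satisfies~\eqref{eq:absorb}, because $\rho$ is closed and every element of $L(y)$ is related to an element of $L(x)$.

For an assignment $\gamma$, let $U(\gamma)=\{(x,C)\in V(G):\gamma(x)\in C\}$. An arc that leaves $U(\gamma)$ comes from a violated constraint, so $|N^+(U(\gamma))|\le2^{N+1}\cost(\gamma)$. The condition $P\subseteq U(\gamma)$ just shrinks the domains. Hence Theorem~\ref{thm:approx} gives an oracle for $\{U(\gamma):\cost(\gamma)\le k\}$ with $b=2^{N+1}ck$. Its answers are sets $U(\gamma)$ with $\cost(\gamma)\le ck$.

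Let $\alpha$ witness that $Y$ is $j$-good. We branch over its values on $V(Y)$, and apply Lemma~\ref{lem:cover} to
\[
S=\{(x,\{\alpha(x)\}):x\in V(Y),\ \alpha(x)\notin L(x)\}.
\]
For each resulting family of assignments, we output the set $Y'$ that consists of $Y$ and all constraints violated by a member of the family. Thus $|Y'|\le|Y|+(b+1)ck$.

\medskip\noindent\textbf{Correctness.}
Call a vertex \emph{reached} if it is reachable from $S$ in $G[U(\alpha)]$, and consider a family that covers all reached vertices. Let $A$ be the set of variables $x$ for which some $(x,C)$ is reached.

If $x\in A$, then $\alpha(x)\in C$, so $\alpha(x)\notin L(x)$ and $|L(x)|\ge j$. Some member $\gamma$ of the family also has $\gamma(x)\in C$, and $\gamma$ is a solution of $I-Y'$. Since $L(x)\subseteq L_{Y'}(x)$, we get $|L_{Y'}(x)|\ge j+1$.

Apply Lemma~\ref{lem:retract} to $\alpha$ and the solutions of $I-Y$, and let $\beta$ be the result. Let $\alpha'$ agree with $\alpha$ on $A$ and with $\beta$ elsewhere. For $x\notin A$ we have $\alpha'(x)\in L(x)\subseteq L_{Y'}(x)$. So $Y'$ is $(j+1)$-good, provided that $\alpha'$ satisfies every constraint $\rho(x,y)$ that $\alpha$ satisfies.

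By the choice of $S$ and property (a), the assignments $\alpha'$ and $\alpha$ agree on $V(Y)$. This handles the constraints in $Y$. A constraint outside $Y$ is clearly satisfied if both its variables are in $A$, and it is satisfied by (b) if neither is.

Finally, suppose that $(x,C)$ is reached and $y\notin A$. We have $\alpha(y)\in\rho(C)$, so $\rho(C)$ must meet $L(y)$, as otherwise $(y,\rho(C))$ would be reached. Choose $a\in C$ and $l'\in L(y)$ with $(a,l')\in\rho$, and choose $l\in L(x)$ with $(l,l')\in\rho$. Applying $\maj$ to the pairs $(a,l')$, $(\alpha(x),\alpha(y))$ and $(l,l')$ gives
\[
(\maj(a,\alpha(x),l),\,l')\in\rho.
\]
The first coordinate lies in $C$ by~\eqref{eq:absorb}, and in $\{\alpha(x),l\}$ by selectivity. Since $l\notin C$, it equals $\alpha(x)$. Property (c) now gives $(\alpha(x),\beta(y))\in\rho$, as required.
\end{proof}

\subsection{Solving Spanned Instances}

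A constraint $\rho(x,y)$ is \emph{full} if $\rho=D_x\times D_y$. Once the full constraints are deleted, the values in each component split into two sides.

\begin{lemma}\label{lem:sides}
Let $I$ be a connected instance spanned by $\cS$, with at least one constraint and no full constraint. In polynomial time one can partition every domain $D_x$ into nonempty \emph{sides} $D_x^0$ and $D_x^1$ so that constraints only relate values on the same side. For $i=0,1$, the instance with domains $D_x^i$ is spanned by a subset of $\cS$.
\end{lemma}
\begin{proof}
A \emph{block} of an algebra is a class of one of its congruences. In a selective algebra, two blocks $B,B'$ that intersect are nested. Otherwise, take $a\in B\cap B'$, $b\in B\setminus B'$ and $c\in B'\setminus B$. The congruence of $B$ relates $\maj(a,b,c)$ to $\maj(a,a,c)=a$, so $\maj(a,b,c)\in B$. Likewise $\maj(a,b,c)\in B'$. This contradicts $\maj(a,b,c)\in\{b,c\}$. Since singletons are blocks, the maximal proper blocks partition every selective algebra with at least two elements.

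Consider a constraint $\rho(x,y)$. It projects onto both domains because $I$ is spanned. Take $f$, $f'$ and $Q$ as in (F1). As $\rho$ is not full, $|Q|\ge2$, and the fibres of $f$ are proper blocks. A maximal proper block $B$ of $D_x$ is therefore a union of fibres. It is then a class of the join of its congruence with the kernel of $f$, so $f(B)$ is a proper block of $Q$. This block is maximal, because preimages of proper blocks are proper blocks. Hence the maximal proper blocks of $D_x$ are exactly the preimages of those of $Q$. The same holds for $D_y$.

Fix $\gamma\in\cS$. Let $D_x^0$ be the maximal proper block that contains $\gamma(x)$, and let $D_x^1$ be its complement. For each constraint, $D_x^0$ and $D_y^0$ are preimages of the same block of $Q$, which proves the first claim. By connectivity, each solution lies entirely on one side, which proves the second.
\end{proof}

\begin{lemma}\label{lem:pinned}
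Let $I$ be an instance with domains of size at most $N$, spanned by a given set $\cS$, and let $\tau$ be a partial assignment. In time $\ourtime$ one can find a cheapest extension of $\tau$, or decide that all extensions cost more than $k$.
\end{lemma}
\begin{proof}
We use induction on $N$. The case $N=1$ is trivial. Delete all full constraints and treat the components separately. Isolated variables are trivial, and in every other component we fix the sides given by Lemma~\ref{lem:sides}. We describe a recursive procedure whose input is an induced subinstance of this component, a partial assignment $\tau$ and a budget $k$.

Let $T_i$ be the set of variables to which $\tau$ gives a value on side $i$. A \emph{cut} is a set $X$ of variables that contains $T_0$ and avoids $T_1$. Let $\delta(X)$ be the set of constraints with exactly one variable in $X$, and let $\lambda$ be the minimum of $|\delta(X)|$ over all cuts. For any extension of $\tau$, the variables on side $0$ form a cut $X$, and all of $\delta(X)$ is violated. So we reject if $\lambda>k$.

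If $\lambda=0$, then in each component $\tau$ uses at most one side. By Lemma~\ref{lem:retract}(a,b), applied to the members of $\cS$ on that side, the component has a cheapest extension that stays on that side. We shrink the domains accordingly and use the algorithm for $N-1$.

\medskip\noindent\textbf{Recursive step.}
Let $1\le\lambda\le k$. Using maximum flow, compute an inclusion-maximal chain $X_1\subsetneq\dots\subsetneq X_r$ of minimum cuts. Let $X_0=\emptyset$, and let $X_{r+1}$ be the set of all variables. The \emph{layers} are the sets $B_i=X_{i+1}\setminus X_i$ for $0\le i\le r$. Let $Z_i=V(\delta(X_i))$ and $Z=\bigcup_iZ_i$. Every constraint that leaves $B_i$ lies in $\delta(X_i)\cup\delta(X_{i+1})$. So $Z\cap B_i$ is contained in $Z_i\cup Z_{i+1}$, a set of size at most $4k$.

Consider a layer $B$ and an assignment to $Z\cap B$ that is consistent with $\tau$. Together with $\tau$, it gives a partial assignment on $B$. Let $\lambda'$ be the corresponding minimum cut value in the subinstance induced by $B$. We solve this subproblem recursively with every budget $k'\in\{0,\dots,k\}$ such that
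\begin{equation}\label{eq:measure}
2k'-\lambda'<2k-\lambda,
\end{equation}
and store the cheapest result, if there is one.

We then minimize, over all assignments to $Z$ consistent with $\tau$, the number of violated constraints between layers plus the stored costs of the layers. The sets $Z_i\cup Z_{i+1}$ that contain a given variable are consecutive, and every term of the sum depends on variables within one such set. So dynamic programming along the chain takes time $O^*(N^{O(k)})$. We return the resulting assignment if its cost is at most $k$, and reject otherwise.

\medskip\noindent\textbf{Correctness.}
Let $\alpha$ be a cheapest extension of $\tau$, and suppose that its cost is at most $k$. Fix a layer $B=B_i$, and assign $Z\cap B$ according to $\alpha$. Let $k'$ be the number of constraints inside $B$ that $\alpha$ violates. It suffices to prove~\eqref{eq:measure} for this choice.

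Let $A$ be the set of variables that $\alpha$ puts on side $0$. Replace $A\cap B$ by a minimum cut of the subproblem on $B$, and call the resulting cut $A'$. The sets $A$ and $A'$ agree on $Z$ and outside $B$. Hence every constraint of $\delta(A')$ that is not inside $B$ is violated by $\alpha$, and
\[
\lambda\le|\delta(A')|\le\lambda'+k-k'.
\]
This implies~\eqref{eq:measure} unless $k'=k$ and $\lambda'=\lambda$. In that case $A'$ is a minimum cut, and all $\lambda\ge1$ constraints of $\delta(A')$ lie inside $B$. So $A'$ contains some but not all of $B$. Minimum cuts are closed under union and intersection. We could therefore extend the chain by $A'\cap X_1$ if $i=0$, by $A'\cup X_r$ if $i=r$, and by $(A'\cup X_i)\cap X_{i+1}$ otherwise. This contradicts its maximality.

\medskip\noindent\textbf{Running time.}
By~\eqref{eq:measure}, the recursion has depth $O(k)$. The layers are nonempty and disjoint, and each is passed to at most $(k+1)N^{4k}$ calls. Thus every variable takes part in $2^{O(k^2)}$ calls. Apart from its recursive calls, each call takes time $\ourtime$, including the use of the algorithm for $N-1$.
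\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For every set $Y$ from Lemma~\ref{lem:span} such that $I-Y$ has a solution, shrink the domains of $I-Y$ to $L_Y$. By (F3), we can compute polynomially many solutions that span the resulting instance. Apply Lemma~\ref{lem:pinned} to each of the $2^{O(k^2)}$ assignments $\tau$ to $V(Y)$, and evaluate each returned assignment in $I$. If $\opt(I)\le k$, then the set $Y$ and the assignment $\alpha$ promised by Lemma~\ref{lem:span} show that one of them has cost at most $k$.
\end{proof}

\section{Hardness of FPT Approximation}\label{sec:hard}

We now prove the lower bounds in Theorem~\ref{thm:main}. A relation over $R$ is \emph{definable} if it is a projection of the solution set of a finite system of homogeneous equations, each on at most two variables. Definable relations are additive subgroups, and they are closed under conjunction and projection. In an instance of \minlin{2}{R}, we can impose a definable relation by crisp equations on fresh auxiliary variables.

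\subsection{Hardness from Split Cuts}

An instance of \splitcut{\ell} consists of graphs $G_1,\dots,G_\ell$ that share only two vertices $s$ and $t$, and pairwise disjoint edge sets called \emph{bundles}. Each bundle has at most one edge in each $G_i$. The goal is to separate $s$ from $t$ by deleting as few bundles as possible.

\begin{theorem}[Dabrowski et al.]\label{thm:split}
Parameterized by the number of deleted bundles, \splitcut{2} is W[1]-hard~\textup{\cite[Section~6]{D25talg}} (see also~\textup{\cite{MR09}}). Under the ETH, \splitcut{\ell} is not FPT-approximable within $\ell-\eps$ for any $\ell\ge2$ and $\eps>0$~\textup{\cite[Section~5.2]{D26}}.
\end{theorem}

A \emph{window} is a pair $(J,K)$ of additive subgroups $K\subseteq J\subseteq R$ for which the relation
\[
E_{J,K}=\{(x,y)\in J^2:x-y\in K\}
\]
is definable. For example, $(R,\Ann(a))$ is a window, where $\Ann(a)=\{x:ax=0\}$. If $(J,K)$ is a window, then so are its image $(aJ,aK)$ and its preimage under $x\mapsto ax$, since their relations are the image and the preimage of $E_{J,K}$.

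An \emph{$\ell$-cube} consists of windows $(J_i,K_i)$ and elements $q_i\in J_i\setminus K_i$, for $1\le i\le\ell$, such that $q_j\in K_i$ whenever $j\ne i$. The next lemma is the reduction of~\cite[Section~5.3]{D26}, with cubes in place of orthogonal idempotents.

\begin{lemma}\label{lem:cube}
If $R$ has an $\ell$-cube, then there is a polynomial-time reduction from \splitcut{\ell} to \minlin{2}{R} that preserves the optimum.
\end{lemma}
\begin{proof}
Write $E_i=E_{J_i,K_i}$. Create a variable for each vertex of each $G_i$, with separate copies $s_i,t_i$ of the terminals. Add crisp equations $s_i=q_i$ and $t_i=0$. For each edge $uv$ of $G_i$ that lies in no bundle, impose $E_i(u,v)$. For each bundle $B$, add a soft equation $x_B=y_B$ on two new variables. Orient the edges of $B$ arbitrarily, and for its edge $uv$ in $G_i$ impose $E_i(u,x_B)$ and $E_i(y_B,v)$.

Suppose that deleting some bundles separates $s$ from $t$. Give a vertex of $G_i$ the value $q_i$ if it is still reachable from $s$, and $0$ otherwise. Let $x_B$ be the sum of the values at the tails of the edges of $B$, and let $y_B$ be the sum at their heads. All crisp constraints hold because $q_j\in K_i$ for $j\ne i$. The equation $x_B=y_B$ holds unless $B$ was deleted.

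Conversely, take an assignment that satisfies the crisp constraints, and delete the bundles $B$ with $x_B\ne y_B$. Along a surviving $st$-path in $G_i$, consecutive values differ by elements of $K_i$. Such a path would give $q_i\in K_i$, so none exists.
\end{proof}

If $R=R_1\oplus\dots\oplus R_\ell$ and $q_i$ is the identity of $R_i$, then the windows $(R,\Ann(q_i))$ form an $\ell$-cube. This completes the proof of Theorem~\ref{thm:main}(4). The next lemma completes the proof of Theorem~\ref{thm:main}(2).

\begin{lemma}\label{lem:nomin}
If $R$ has no $2$-cube, then $R$ has a minimum.
\end{lemma}
\begin{proof}
Write $u\succ v$ if some window $(J,K)$ has $u\in J\setminus K$ and $v\in K$. By assumption, $u\succ v$ and $v\succ u$ never hold together. Let $\mu(u,v)=v$ if $u\succ v$, and $\mu(u,v)=u$ otherwise. The window $(R,\{0\})$ shows that $u\succ0$ for all $u\ne0$, and $0\succ u$ never holds. So $\mu(u,0)=\mu(0,u)=0$.

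To prove $\mu(au,av)=a\mu(u,v)$, it suffices to show that $u\succ v$ is equivalent to $au\succ av$ whenever $(au,av)\ne(0,0)$. If $au\succ av$, then the preimage of the witnessing window shows that $u\succ v$.

Now let $(J,K)$ witness $u\succ v$. If $au\notin aK$, then $(aJ,aK)$ witnesses $au\succ av$. Otherwise $u=w+z$ with $w\in K$ and $az=0$, and so $z\in J\setminus K$. For every $w'\in K$ we have $z\succ w'$. If $aw'\ne0$, then $(R,\Ann(a))$ would also give $w'\succ z$. Hence $aK=\{0\}$, and $au=av=0$, which we excluded.
\end{proof}

\subsection{Hardness from Long Equations}

For every prime $p$, the problem \minlin{3}{\ZZ_p} is W[1]-hard to approximate within any constant~\cite[Theorem~16]{D25esa}. So the following lemma proves Theorem~\ref{thm:main}(3). It is a concrete form of a principle known in universal algebra: Mal'tsev constraints without a majority polymorphism can simulate linear equations.

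\begin{lemma}\label{lem:nomeet}
If $R$ has no meet, then for some prime $p$ there is a polynomial-time reduction from \minlin{3}{\ZZ_p} to \minlin{2}{R} that preserves the optimum.
\end{lemma}
\begin{proof}
Consider the system with variables $X_{u,v}$ and equations $X_{au,av}=aX_{u,v}$, for all $a,u,v\in R$. Call the additional equations $X_{u,0}=0$, $X_{0,u}=0$ and $X_{u,u}=u$ \emph{pins}. Since $R$ has no meet, no solution satisfies all pins. However, any two pins are satisfied by one of the three solutions $X_{u,v}=0$, $X_{u,v}=u$ and $X_{u,v}=v$. So a minimal unsatisfiable set of pins $y_1=c_1,\dots,y_n=c_n$ has $n\ge3$, and its variables are distinct.

Let $H\subseteq R^3$ be the set of values of $(y_1,y_2,y_3)$ in solutions with $y_j=0$ for all $j\ge4$. This relation is definable. The solutions with $y_j=c_j$ for all $j\ge4$ give a coset $h+H$. The triple $c=(c_1,c_2,c_3)$ is not in this coset, but by minimality it can be moved into the coset by changing any one coordinate.

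Let $f_i\colon R\to R^3/H$ be the homomorphism induced by inclusion as the $i$th coordinate. The class of $h-c$ is nonzero and lies in the image of each $f_i$. So the intersection $\Gamma$ of the three images is a nontrivial Abelian group. Note that $H(x,y,z)$ holds exactly when $f_1(x)+f_2(y)+f_3(z)=0$.

Write $f=f_1$ and $A=f^{-1}(\Gamma)$. The set $A$ is defined by $\exists y,z\colon H(x,y,0)\wedge H(x,0,z)$. On $A$, the relation $f(x)+f(x')=f(x'')$ is defined by
\[
\exists y,z\colon\ H(x,y,0)\wedge H(x',0,z)\wedge H(x'',y,z).
\]
As $f$ maps $A$ onto $\Gamma$, every homogeneous equation with integer coefficients between $f$-values of elements of $A$ is definable.

Choose $g\in\Gamma$ of prime order $p$. For each $d\in\ZZ_p$, choose $z_d\in A$ with $f(z_d)=dg$. Given a system over $\ZZ_p$, impose $x\in A$ and $pf(x)=0$ on each of its variables. For each equation $\sum_ia_ix_i=d$, add a new variable $z$, and impose $z\in A$ and $f(z)=\sum_ia_if(x_i)$. Then add the equation $z=z_d$, which is soft exactly when the original equation is soft.

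An assignment $\alpha$ over $\ZZ_p$ lifts at no greater cost by choosing values with $f(x)=\alpha(x)g$, and taking $z=z_d$ for each satisfied equation. Conversely, $\{w\in\Gamma:pw=0\}$ is a vector space over $\ZZ_p$. Composing $f$ with a linear functional that maps $g$ to $1$ turns an assignment over $R$ into one over $\ZZ_p$ of no greater cost.
\end{proof}

\subsection{A Hard Lineal Ring}

It is shown in~\cite{D24} that Bergen rings are lineal and that lineal rings are Helly, and it is left open whether every lineal ring is Bergen. By Theorem~\ref{thm:main}(3), the following ring is a counterexample unless $\mathrm{FPT}=\mathrm{W}[1]$.

\begin{proposition}\label{prop:lineal}
There is a finite commutative lineal ring that has no meet.
\end{proposition}
\begin{proof}
Take the polynomial ring over $\FF_2$ in the variables $b_i,u_i,n_i$ for $i=1,2,3$. Set all cubic monomials and all products $n_in_j$ to zero. For the pairs
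\[
w_1=(u_1,n_1),\qquad w_2=(n_2,u_2),\qquad w_3=(u_3,u_3+n_3),
\]
impose $b_1w_1=b_2w_2=b_3w_3$, and call this common pair $(s,t)$. The result is a graded ring $R=\FF_2\oplus R_1\oplus R_2$ in which $s$ and $t$ are linearly independent. Let $M$ be the span of $n_1,n_2,n_3$.

A quadratic form that vanishes in $R$ can be written as $q(n_1,n_2,n_3)+\sum_ib_il_i$, where $l_i$ is in the span of $u_i,n_i$. Multiplication by $b_i$ is injective on this span, so the number of nonzero $l_i$ is not one. Suppose that such a form is a product $ll'$ of nonzero linear forms. One factor, say $l'$, involves no $b_i$, and then each $l_i$ is a scalar multiple of $l'$. The $l_i$ use disjoint variables, so at most one is nonzero, and hence all are zero. Thus $l,l'\in M$. It follows that every annihilator in $R$ belongs to the chain $0\subset R_2\subset M+R_2\subset R_1+R_2\subset R$.

Suppose that $\mu$ is a meet, and let $z_i=\mu(w_i)$. Multiplying the pairs $w_i$ by $n_1$ shows that $z_1$, $z_2$ and $z_3-u_3$ lie in $\Ann(n_1)=M+R_2$. Since $\mu(s,t)=b_iz_i$ for each $i$, we obtain
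\[
\mu(s,t)\in b_1M\cap b_2M\cap(s+b_3M).
\]
The elements $b_1n_1$, $b_2n_2$ and $b_3n_3$ equal $t$, $s$ and $s+t$, respectively. The products $b_in_j$ with $i\ne j$, together with $s$ and $t$, are linearly independent. So $b_1M\cap b_2M=\{0\}$ and $s\notin b_3M$, which is a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Assuming $\mathrm{FPT}\ne\mathrm{W}[1]$, the problem \minlin{2}{R} is in FPT exactly when $R$ has a minimum, and it is FPT-approximable within a constant exactly when $R$ has a meet. For direct sums of rings with minima, the optimal factor under the ETH is the number of summands.

Three questions remain. First, what is the optimal factor for the other rings that have a meet? Lemma~\ref{lem:cube} gives a lower bound, but we have no matching algorithm. Second, can the ETH be replaced by $\mathrm{FPT}\ne\mathrm{W}[1]$ in the tight lower bounds? It enters only through Theorem~\ref{thm:split}. Third, can the running time be reduced to $O^*(2^{O(k\log k)})$, or even to $O^*(2^{O(k)})$? With our approach, this would require improving both greedy covering and the recursion in Lemma~\ref{lem:pinned}.

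\begin{thebibliography}{99}

\bibitem{AS} F.~Alpay and L.~Sar{\i}o\u{g}lu. Coordinatewise balanced covering for linear gain graphs, with an application to coset-list Min-2-Lin over powers of two. arXiv:2604.18661, 2026.

\bibitem{BP} K.~A. Baker and A.~F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Math. Z.} 143, 1975.

\bibitem{BM} M.~Bodirsky and A.~Moorhead. Conservative Maltsev constraint satisfaction problems. arXiv:2505.11395, 2025.

\bibitem{CLL} J.~Chen, Y.~Liu and S.~Lu. An improved parameterized algorithm for the minimum node multiway cut problem. \emph{Algorithmica} 55, 2009.

\bibitem{CCHPP} R.~Chitnis, M.~Cygan, M.~Hajiaghayi, M.~Pilipczuk and M.~Pilipczuk. Designing FPT algorithms for cut problems using randomized contractions. \emph{SIAM J. Comput.} 45, 2016.

\bibitem{CEM} R.~Chitnis, L.~Egri and D.~Marx. List $H$-coloring a graph by removing few vertices. \emph{Algorithmica} 78, 2017.

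\bibitem{D24} K.~K. Dabrowski, P.~Jonsson, S.~Ordyniak, G.~Osipov and M.~Wahlstr\"om. Towards a parameterized approximation dichotomy of MinCSP for linear equations over finite commutative rings. arXiv:2410.09932, 2024.

\bibitem{D25talg} K.~K. Dabrowski, P.~Jonsson, S.~Ordyniak, G.~Osipov and M.~Wahlstr\"om. Almost consistent systems of linear equations. \emph{ACM Trans. Algorithms}, 2025. Conference version in SODA 2023.

\bibitem{D25esa} K.~K. Dabrowski, P.~Jonsson, S.~Ordyniak, G.~Osipov and M.~Wahlstr\"om. Parameterized approximability for modular linear equations. In \emph{ESA 2025}, LIPIcs 351, article 88.

\bibitem{D26} K.~K. Dabrowski, P.~Jonsson, S.~Ordyniak, G.~Osipov and M.~Wahlstr\"om. Optimal FPT-approximability for modular linear equations. arXiv:2604.10369, 2026.

\bibitem{IWY} Y.~Iwata, M.~Wahlstr\"om and Y.~Yoshida. Half-integrality, LP-branching, and FPT algorithms. \emph{SIAM J. Comput.} 45, 2016.

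\bibitem{JCC} P.~Jeavons, D.~Cohen and M.~C. Cooper. Constraints, consistency and closure. \emph{Artificial Intelligence} 101, 1998.

\bibitem{KKPW} E.~J. Kim, S.~Kratsch, M.~Pilipczuk and M.~Wahlstr\"om. Flow-augmentation III: complexity dichotomy for Boolean CSPs parameterized by the number of unsatisfied constraints. \emph{SIAM J. Comput.}, 2025.

\bibitem{Marx} D.~Marx. Parameterized graph separation problems. \emph{Theoret. Comput. Sci.} 351, 2006.

\bibitem{MOR} D.~Marx, B.~O'Sullivan and I.~Razgon. Finding small separators in linear time via treewidth reduction. \emph{ACM Trans. Algorithms} 9, 2013.

\bibitem{MR09} D.~Marx and I.~Razgon. Constant ratio fixed-parameter approximation of the edge multicut problem. \emph{Inform. Process. Lett.} 109, 2009.

\bibitem{MR14} D.~Marx and I.~Razgon. Fixed-parameter tractability of multicut parameterized by the size of the cutset. \emph{SIAM J. Comput.} 43, 2014.

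\end{thebibliography}

\end{document}
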